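\documentclass[twoside,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\qc}{q_c}
\newcommand{\gp}{\gamma'}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\title{A Short Proof of Endpoint Maximal Regularity for Viscous Hamilton--Jacobi Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kong recently proved maximal $L^{\qc}$-regularity for $-\Delta u+|Du|^\gamma=f$ on $\T^d$, where $\gamma>2$, $\qc=d(\gamma-1)/\gamma$, and $f$ ranges over a bounded, uniformly equi-integrable subset of $L^{\qc}$. We give a short direct proof of this theorem. One application of Schauder's fixed point theorem splits the solution into a part that is small in the critical norm and a part that obeys the classical integral Bernstein estimate. No blow-up, Liouville theorem or H\"older estimate is needed. The proof covers every $\gamma>d/(d-1)$ and gives an explicit dependence on the source term.
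\end{abstract}

\section{Introduction}

Let $d\ge2$ and $\gamma>1$. This paper concerns the viscous Hamilton--Jacobi equation
\begin{equation}\label{eq:HJ}
 -\Delta u+|Du|^\gamma=f\qquad\text{in }\T^d=\R^d/\mathbb Z^d.
\end{equation}
The maximal regularity problem of P.-L.~Lions asks when an $L^q$ bound on $f$ controls the two terms on the left separately in $L^q$. His conjecture is that it does so above the exponent
\[
 \qc:=\frac{d(\gamma-1)}{\gamma},
\]
at which the natural scaling of \eqref{eq:HJ} preserves the norm of the source.

Gradient estimates for large $q$ go back to the integral Bernstein method of Lions \cite{Lions}. Cirant and Goffi \cite{CG} reached all $q>\max\{\qc,2\}$ by running that method on superlevel sets of the gradient. For $\gamma>2$, Cirant and Verzini \cite{CV} obtained local estimates for $q>\qc$ by blow-up. At $q=\qc$, a bound on the norm of $f$ is not enough; see \cite{CG} and \cite[Proposition 2.1]{Kong}. Under equi-integrability assumptions, endpoint estimates for related boundary value problems were proved by Goffi \cite{Goffi} for $\gamma<2$, using duality, and by Cirant, Goffi and Leonori \cite{CGL} for $\qc>2$, using superlevel sets. Kong \cite{Kong} then treated \eqref{eq:HJ} for all $d\ge2$ and $\gamma>2$. That proof combines the critical H\"older estimate of Dall'Aglio and Porretta \cite{DP}, regularity for equations with small drift, two successive blow-ups, a Liouville theorem and an interpolation inequality. Kong and Zeng \cite{KZ} carried the same scheme over to parabolic equations.

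Our purpose is to prove Kong's theorem without these tools. Write $\|\cdot\|_s$ for the norm of $L^s(\T^d)$. For $\mathcal F\subset L^{\qc}(\T^d)$, put
\[
 M_{\mathcal F}:=\sup_{f\in\mathcal F}\|f\|_{\qc},
 \qquad
 \omega_{\mathcal F}(t):=\sup_{f\in\mathcal F}\ \sup_{|E|\le t}\int_E|f|^{\qc}\,dx .
\]
The set $\mathcal F$ is bounded if $M_{\mathcal F}<\infty$, and uniformly equi-integrable if $\omega_{\mathcal F}(t)\to0$ as $t\downarrow0$.

\begin{theorem}[Theorem 1.1 in \cite{Kong}]\label{thm:main}
Let $d\ge2$ and $\gamma>2$, and let $\mathcal F\subset L^{\qc}(\T^d)$ be bounded and uniformly equi-integrable. If $f\in\mathcal F$ and $u\in W^{2,\qc}(\T^d)$ is a strong solution of \eqref{eq:HJ} with zero average, then
\[
 \|D^2u\|_{\qc}+\bigl\||Du|^\gamma\bigr\|_{\qc}
 \le C(d,\gamma,M_{\mathcal F},\omega_{\mathcal F}).
\]
\end{theorem}

We obtain it from the following quantitative statement.

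\begin{theorem}\label{thm:quant}
Let $d\ge2$ and $\gamma>d/(d-1)$. There are constants $\varepsilon_0,C>0$, depending only on $d$ and $\gamma$, with the following property. If $u\in W^{2,\qc}(\T^d)$ is a strong solution of \eqref{eq:HJ} and $k\ge0$ satisfies
\begin{equation}\label{eq:tail}
 \tau:=\bigl\|(|f|-k)_+\bigr\|_{\qc}<\varepsilon_0,
\end{equation}
then
\begin{equation}\label{eq:quant}
 \|D^2u\|_{\qc}+\bigl\||Du|^\gamma\bigr\|_{\qc}\le C(k+\tau).
\end{equation}
\end{theorem}

\begin{remark}
The condition $\gamma>d/(d-1)$ means $\qc>1$, and it holds whenever $\gamma>2$. Thus the subquadratic, quadratic and superquadratic cases are handled together. The constants in \cite{Kong} come from an argument by contradiction, whereas \eqref{eq:quant} is linear in the height $k$ above which the tail of $f$ falls below one fixed threshold. We do not revisit the application of Theorem~\ref{thm:main} to mean-field games given in \cite{Kong}.
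\end{remark}

The idea of the proof is as follows. For a large exponent $p$, integration by parts gives the \emph{linear} inequality
\[
 \bigl\||Dv|^\gamma\bigr\|_p\le B\,\bigl\|-\Delta v+|Dv|^\gamma\bigr\|_p .
\]
This inequality can absorb an error of size $\delta|Dv|^\gamma$ in the equation. We write $u=v+\psi$ and ask $\psi$ to remove the tail of $f$. This creates the error $|Du|^\gamma-|Dv|^\gamma$, which is at most $\delta|Dv|^\gamma+A|D\psi|^\gamma$ in absolute value. We truncate the error at height $A|D\psi|^\gamma$ and move the truncated part into the equation for $\psi$. That equation is then a small-data problem, however large $u$ may be, and what is left in the equation for $v$ can be absorbed.

The ingredients are classical. The Bernstein estimate is due to Lions \cite{Lions}; see also \cite[Section 2]{CGL}. The potential estimate uses Hedberg's splitting of the kernel \cite{Hedberg}. Small-data existence for equations with a superlinear gradient term is well known \cite{HMV,GMP}. Cutting critical data into a small part and a better part is familiar from Brezis and Kato \cite{BK} and from C.~P.~Calder\'on \cite{Calderon}. The step that we have not found in earlier work is the truncated equation for $\psi$, which transfers the Bernstein estimate from a large exponent to the critical one.

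Section~\ref{sec:prelim} proves the Bernstein estimate and the potential estimate. Section~\ref{sec:decomp} constructs the decomposition $u=v+\psi$. The two theorems are deduced in Section~\ref{sec:max}.

\section{Preliminary results}\label{sec:prelim}

From now on $d\ge2$ and $\gamma>d/(d-1)$. Integrals without a domain are over $\T^d$, which has measure one, and $C$ denotes constants depending only on $d$ and $\gamma$. We set $\gp:=\gamma/(\gamma-1)$ and $p:=d\gamma+2$, so that
\[
 1<\qc<d<p,\qquad \frac d{\qc}=\gp,\qquad \frac{d\qc}{d-\qc}=\gamma\qc .
\]
Besides the density of smooth functions in Sobolev spaces, we use only the following textbook facts.
\begin{enumerate}
\item[(a)] \emph{Sobolev embeddings} \cite[Chapter 7]{GT}. The embedding $W^{2,\qc}(\T^d)\subset W^{1,\gamma\qc}(\T^d)$ is continuous, and $W^{2,p}(\T^d)\subset C^1(\T^d)$ is compact.
\item[(b)] \emph{The Poisson equation} \cite[Chapter 9]{GT}, \cite[Chapter 4]{Aubin}. For $1<s<\infty$ and $F\in L^s(\T^d)$, the zero-average solution $\psi_F$ of
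\[
 -\Delta\psi_F=F-\int F\,dx
\]
satisfies the Calder\'on--Zygmund estimate $\|\psi_F\|_{W^{2,s}}\le C(d,s)\|F\|_s$. Moreover, $\psi_F=G*F$, where the periodic Green function satisfies $|DG(y)|\le C|y|^{1-d}$ on $[-\frac12,\frac12]^d$.
\item[(c)] \emph{Schauder's theorem} \cite[Corollary 11.2]{GT}. A continuous map of a nonempty closed convex subset of a Banach space into itself has a fixed point if its image is precompact.
\end{enumerate}

We begin with the Bernstein estimate, in the form needed here.

\begin{lemma}\label{lem:bernstein}
There is $B=B(d,\gamma)>0$ such that every $v\in W^{2,p}(\T^d)$ satisfies
\begin{equation}\label{eq:bernstein}
 \bigl\||Dv|^\gamma\bigr\|_p\le B\,\bigl\|-\Delta v+|Dv|^\gamma\bigr\|_p .
\end{equation}
\end{lemma}

\begin{proof}
By (a), both sides are continuous on $W^{2,p}(\T^d)$, so we may take $v$ smooth. Put $\rho:=|Dv|$, $g:=-\Delta v+\rho^\gamma$ and $m:=d\gamma^2$. Let $e:=Dv/\rho$ where $\rho>0$ and $e:=0$ elsewhere, and set
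\[
 N:=e\cdot D^2v\,e,\qquad W:=\frac{(\Delta v)^2}{d}+mN^2,\qquad X:=\rho^mDv .
\]
Both $X$ and $\rho^\gamma$ are of class $C^1$, and
\begin{gather*}
 \dv X=\rho^m(\Delta v+mN),\qquad D(\rho^\gamma)\cdot X=\gamma\rho^{m+\gamma}N,\\
 D^2v:DX=\rho^m\bigl(|D^2v|^2+m|D^2v\,e|^2\bigr)\ge\rho^mW .
\end{gather*}
Integrating by parts and using $\Delta v=\rho^\gamma-g$ twice, we get
\begin{align*}
 \int\rho^mW\,dx
 &\le-\int D(\Delta v)\cdot X\,dx
 =-\int D(\rho^\gamma)\cdot X\,dx-\int g\dv X\,dx\\
 &=-\int\rho^m\bigl(\gamma N\Delta v+g\Delta v+(m+\gamma)gN\bigr)\,dx .
\end{align*}
The choice $m=d\gamma^2$ gives $\gamma|N\Delta v|\le W/2$. By Young's inequality, $|g\Delta v|+(m+\gamma)|gN|\le W/4+Cg^2$. Hence $\int\rho^mW\,dx\le C\int\rho^mg^2\,dx$. Since $\rho^{2\gamma}\le2dW+2g^2$ and $m=\gamma(p-2)$, H\"older's inequality yields
\[
 \|\rho^\gamma\|_p^p=\int\rho^{m+2\gamma}\,dx
 \le C\int\rho^{\gamma(p-2)}g^2\,dx
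 \le C\|\rho^\gamma\|_p^{p-2}\|g\|_p^2 ,
\]
which is \eqref{eq:bernstein}.
\end{proof}

The next lemma shows that smallness of $F$ in $L^{\qc}$ makes $|D\psi_F|^\gamma$ small relative to $F$, both in $L^{\qc}$ and in $L^\infty$.

\begin{lemma}\label{lem:potential}
There is $S=S(d,\gamma)>0$ such that every $F\in C(\T^d)$ satisfies
\begin{equation}\label{eq:potential}
 \bigl\||D\psi_F|^\gamma\bigr\|_s\le S\,\|F\|_{\qc}^{\gamma-1}\|F\|_s
 \qquad\text{for }s\in\{\qc,\infty\}.
\end{equation}
\end{lemma}

\begin{proof}
By (a) and (b), $\|D\psi_F\|_{\gamma\qc}\le C\|F\|_{\qc}$, which is the case $s=\qc$. For $s=\infty$, assume $F\not\equiv0$ and split the integral $DG*F$ at $|y|=r$. H\"older's inequality on the outer part, together with $\qc<d$, gives
\[
 \|D\psi_F\|_\infty\le Cr\|F\|_\infty+Cr^{1-\gp}\|F\|_{\qc}\qquad\text{for all }r>0.
\]
Taking $r^{\gp}=\|F\|_{\qc}/\|F\|_\infty$, we obtain $\|D\psi_F\|_\infty\le C\|F\|_{\qc}^{1/\gp}\|F\|_\infty^{1/\gamma}$. Now raise this to the power $\gamma$.
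\end{proof}

\section{Decomposition of the solution}\label{sec:decomp}

We first fix the constants. By the mean value theorem and Young's inequality, there is $A=A(d,\gamma)\ge1$ such that
\begin{equation}\label{eq:young}
 \bigl||\xi+\eta|^\gamma-|\xi|^\gamma\bigr|
 \le\gamma(|\xi|+|\eta|)^{\gamma-1}|\eta|
 \le\frac{1}{2B}|\xi|^\gamma+A|\eta|^\gamma
\end{equation}
for all $\xi,\eta\in\R^d$. Define $\varepsilon_0>0$ by
\begin{equation}\label{eq:eps}
 AS(2\varepsilon_0)^{\gamma-1}=\tfrac12 .
\end{equation}
For $t\in\R$ and $a\ge0$, let $[t]_a:=\max\{-a,\min\{t,a\}\}$ be the truncation of $t$ at height $a$. It is continuous in $(t,a)$, and
\[
 \bigl|[t]_a\bigr|\le a,\qquad \bigl|t-[t]_a\bigr|=(|t|-a)_+ .
\]

\begin{proposition}\label{prop:decomp}
Let $u\in C^\infty(\T^d)$ solve \eqref{eq:HJ}, and let $k\ge0$ satisfy \eqref{eq:tail}. Then $u=v+\psi$, where $v,\psi\in W^{2,p}(\T^d)$ satisfy $\bigl\||D\psi|^\gamma\bigr\|_{\qc}\le\tau$ and
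\begin{equation}\label{eq:almost}
 \bigl|-\Delta v+|Dv|^\gamma\bigr|\le k+2\tau+\frac1{2B}|Dv|^\gamma
 \qquad\text{a.e. in }\T^d .
\end{equation}
\end{proposition}

\begin{proof}
The function $h:=f-[f]_k$ is continuous, and $\|h\|_{\qc}=\tau$. Consider the nonempty, closed, bounded and convex subset
\[
 \mathcal K:=\bigl\{F\in C(\T^d):\ \|F\|_s\le2\|h\|_s\ \text{ for }s\in\{\qc,\infty\}\bigr\}
\]
of $C(\T^d)$, and the map
\[
 \mathcal T(F):=h-\Bigl[\,|Du|^\gamma-|Du-D\psi_F|^\gamma\,\Bigr]_{A|D\psi_F|^\gamma}.
\]
For $F\in\mathcal K$ and $s\in\{\qc,\infty\}$, Lemma~\ref{lem:potential} and \eqref{eq:eps} give
\begin{equation}\label{eq:invariant}
 \|\mathcal T(F)-h\|_s
 \le A\bigl\||D\psi_F|^\gamma\bigr\|_s
 \le AS(2\varepsilon_0)^{\gamma-1}\,2\|h\|_s=\|h\|_s .
\end{equation}
Thus $\mathcal T(\mathcal K)\subset\mathcal K$. By (a) and (b), the linear map $F\mapsto D\psi_F$ is compact from $C(\T^d)$ to $C(\T^d;\R^d)$. Since $\mathcal T(F)(x)$ is a fixed continuous function of $(x,D\psi_F(x))$, the map $\mathcal T$ is continuous and $\mathcal T(\mathcal K)$ is precompact. By (c), there is $F\in\mathcal K$ with $F=\mathcal T(F)$.

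Set $\psi:=\psi_F$ and $v:=u-\psi$. Both belong to $W^{2,p}(\T^d)$ by (b), and $\bigl\||D\psi|^\gamma\bigr\|_{\qc}\le\tau$ by \eqref{eq:invariant}. Write $R:=|Du|^\gamma-|Dv|^\gamma$ and $a:=A|D\psi|^\gamma$, so that $F=h-[R]_a$. Then
\[
 -\Delta v+|Dv|^\gamma
 =f-R+\Delta\psi
 =[f]_k+\int F\,dx-\bigl(R-[R]_a\bigr).
\]
The first term on the right is bounded in absolute value by $k$, and the second by $\|F\|_{\qc}\le2\tau$. For the third, \eqref{eq:young} with $\xi=Dv$ and $\eta=D\psi$ gives
\[
 \bigl|R-[R]_a\bigr|=(|R|-a)_+\le\frac1{2B}|Dv|^\gamma .
\]
This proves \eqref{eq:almost}.
\end{proof}

\begin{remark}
The $L^\infty$ constraint in $\mathcal K$ serves only to apply Schauder's theorem and to ensure that $v\in W^{2,p}(\T^d)$. The size of $\|h\|_\infty$ does not enter the conclusion.
\end{remark}

\section{Maximal regularity}\label{sec:max}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
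Suppose first that $u$ is smooth, and write $u=v+\psi$ as in Proposition~\ref{prop:decomp}. Lemma~\ref{lem:bernstein} and \eqref{eq:almost} give
\[
 \bigl\||Dv|^\gamma\bigr\|_p\le B(k+2\tau)+\tfrac12\bigl\||Dv|^\gamma\bigr\|_p .
\]
The last norm is finite, so it is at most $2B(k+2\tau)$. Since $\qc<p$, it follows that
\[
 \bigl\||Du|^\gamma\bigr\|_{\qc}
 \le2^{\gamma-1}\Bigl(\bigl\||Dv|^\gamma\bigr\|_p+\bigl\||D\psi|^\gamma\bigr\|_{\qc}\Bigr)
 \le C(k+\tau).
\]
As $\|f\|_{\qc}\le k+\tau$, equation \eqref{eq:HJ} and (b) yield $\|D^2u\|_{\qc}\le C\|\Delta u\|_{\qc}\le C(k+\tau)$.

For general $u\in W^{2,\qc}(\T^d)$, take smooth $u_n\to u$ in $W^{2,\qc}(\T^d)$ and define $f_n:=-\Delta u_n+|Du_n|^\gamma$. By (a), $|Du_n|^\gamma\to|Du|^\gamma$ in $L^{\qc}$. Hence $f_n\to f$ in $L^{\qc}$, and
\[
 \tau_n:=\bigl\|(|f_n|-k)_+\bigr\|_{\qc}\to\tau<\varepsilon_0 .
\]
For large $n$, the smooth case therefore gives \eqref{eq:quant} for $u_n$, with $\tau_n$ in place of $\tau$. Letting $n\to\infty$ completes the proof.
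\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $k>0$, depending only on $d,\gamma,M_{\mathcal F}$ and $\omega_{\mathcal F}$, so large that $\omega_{\mathcal F}\bigl((M_{\mathcal F}/k)^{\qc}\bigr)<\varepsilon_0^{\qc}$. For $f\in\mathcal F$, Chebyshev's inequality gives $|\{|f|>k\}|\le(M_{\mathcal F}/k)^{\qc}$, whence
\[
 \bigl\|(|f|-k)_+\bigr\|_{\qc}^{\qc}\le\int_{\{|f|>k\}}|f|^{\qc}\,dx<\varepsilon_0^{\qc}.
\]
Since $\gamma>2\ge d/(d-1)$, Theorem~\ref{thm:quant} applies and gives
\[
 \|D^2u\|_{\qc}+\bigl\||Du|^\gamma\bigr\|_{\qc}\le C(k+\varepsilon_0). \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aubin}
T.~Aubin, \emph{Some Nonlinear Problems in Riemannian Geometry}, Springer, Berlin, 1998.

\bibitem{BK}
H.~Brezis and T.~Kato, Remarks on the Schr\"odinger operator with singular complex potentials, \emph{J. Math. Pures Appl.} 58 (1979), 137--151.

\bibitem{Calderon}
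C.~P.~Calder\'on, Existence of weak solutions for the Navier--Stokes equations with initial data in $L^p$, \emph{Trans. Amer. Math. Soc.} 318 (1990), 179--200.

\bibitem{CG}
M.~Cirant and A.~Goffi, On the problem of maximal $L^q$-regularity for viscous Hamilton--Jacobi equations, \emph{Arch. Ration. Mech. Anal.} 240 (2021), 1521--1534.

\bibitem{CGL}
M.~Cirant, A.~Goffi and T.~Leonori, Gradient estimates for quasilinear elliptic Neumann problems with unbounded first-order terms, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.}; arXiv:2211.03760.

\bibitem{CV}
M.~Cirant and G.~Verzini, Local H\"older and maximal regularity of solutions of elliptic equations with superquadratic gradient terms, \emph{Adv. Math.} 409 (2022), 108700.

\bibitem{DP}
A.~Dall'Aglio and A.~Porretta, Local and global regularity of weak solutions of elliptic equations with superquadratic Hamiltonian, \emph{Trans. Amer. Math. Soc.} 367 (2015), 3017--3039.

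\bibitem{GT}
D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{Goffi}
A.~Goffi, On the optimal $L^q$-regularity for viscous Hamilton--Jacobi equations with subquadratic growth in the gradient, \emph{Commun. Contemp. Math.} 26 (2024), 2350019.

\bibitem{GMP}
N.~Grenon, F.~Murat and A.~Porretta, A priori estimates and existence for elliptic equations with gradient dependent terms, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 13 (2014), 137--205.

\bibitem{HMV}
K.~Hansson, V.~G.~Maz'ya and I.~E.~Verbitsky, Criteria of solvability for multidimensional Riccati equations, \emph{Ark. Mat.} 37 (1999), 87--120.

\bibitem{Hedberg}
L.~I.~Hedberg, On certain convolution inequalities, \emph{Proc. Amer. Math. Soc.} 36 (1972), 505--510.

\bibitem{Kong}
F.~Kong, Endpoint maximal regularity for superquadratic Hamilton--Jacobi equations and applications to ergodic mean-field games systems, arXiv:2608.25066 (2026).

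\bibitem{KZ}
F.~Kong and X.~Zeng, Maximal regularity and existence for superquadratic parabolic Hamilton--Jacobi equations: the endpoint case, arXiv:2609.33798 (2026).

\bibitem{Lions}
P.-L.~Lions, Quelques remarques sur les probl\`emes elliptiques quasilin\'eaires du second ordre, \emph{J. Analyse Math.} 45 (1985), 234--254.

\end{thebibliography}

\end{document}
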